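\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\mm{{\mathfrak m}}
\def\e{{\varepsilon}}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[The Lam--Trung regularity formulas]{A short proof of the Lam--Trung
regularity formulas for non-smooth monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Trung determined the Castelnuovo--Mumford regularity of one family of
non-smooth monomial curves, and determined it up to an error of one for a
second family. We prove both theorems by a single short covering argument,
which gives the exact value in all cases. The same elementary lemma on
intervals yields their Buchsbaum criteria and a sharper form of their bounds
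for curves with many gaps.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and a set of integers $A$ with
$\{0,d\}\subseteq A\subseteq[0,d]$, where $[u,v]$ always means an interval of
integers. The projective monomial curve with exponent set $A$ has the
coordinate ring
$$R=k[x^\alpha y^{d-\alpha}\mid \alpha\in A],$$
graded so that these generators have degree one. The monomials of $R_n$
correspond to the elements of $nA$, the set of sums of $n$ elements of $A$.
A \emph{gap} of a finite set of integers is the interval strictly between two
consecutive elements, if it is not empty. Its \emph{length} is the number of
integers in it.

One would like to read the Castelnuovo--Mumford regularity $\reg(R)$ from the
gaps of $A$. By Gruson, Lazarsfeld and Peskine \cite{GLP}, $\reg(R)-1$ is at
most the sum of their lengths, and by L'vovsky \cite{Lv} the two longest gaps
suffice. For smooth curves, Hellus, Hoa and St\"uckrad \cite{HHS} obtained a
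bound in which the longest gap is divided by the size of the shorter end
interval of $A$. Lam and Trung \cite{LT} carried this over to two classes of
non-smooth curves. Both classes fit into the following setting:
\begin{equation}\tag{$*$}
\begin{gathered}
A=\{0\}\cup[a,b]\cup C\cup[c,e]\cup\{d\},\qquad C\subseteq[b+2,c-2],\\
0\le a\le b,\qquad b+2\le c\le e\le d,\qquad b>0,\qquad c<d,\\
2a-1\le b,\qquad c+d-1\le 2e.
\end{gathered}
\end{equation}
The non-Cohen--Macaulay curves of their Type A are those with $a\ge2$, $e=d$,
and those of their Type B are the ones with $a\ge 2$, $e\le d-2$. Smooth
curves with at least one gap are obtained for $a=0$, $e=d$. The two theorems
featured in \cite{LT} are the cases $e=d$ and $e\le d-2$ of the next statement
(\cite[Theorems 3.7 and 3.10]{LT}; we use the numbering of the arXiv version).

\medskip
\noindent{\bf Theorem \ref{main}} (Lam--Trung).
{\em Assume $(*)$ with $C=\emptyset$. Put $\e=\min\{b,d-c\}$ and
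$n_0=\left\lfloor\dfrac{c-b-2}{\e}\right\rfloor+2$. Then
$n_0\le\reg(R)\le n_0+1$. Moreover, $\reg(R)=n_0$ if $e=d$, and also under
each of the conditions
\begin{enumerate}[\indent\rm(i)]
\item $a-1\le e-c$ and $d-e-1\le b-a$,
\item $b-a\ge d-c$,
\item $e-c\ge b$.
\end{enumerate}}
\medskip

The original proof finds the finite Macaulayfication of $R$ by means of earlier
Cohen--Macaulay criteria and quotes its reduction number. It then proves
general bounds for each type, and refines them case by case. We shall see that
it is easier to compute $\reg(R)$ exactly.

\medskip
\noindent{\bf Theorem \ref{exact}.}
{\em Assume $(*)$ with $C=\emptyset$. Let $h$ be the largest integer below
$a+c$ which is not in $A$, and $h'$ the largest integer below $(d-e)+(d-b)$
which is not in $d-A$. Then}
$$\reg(R)=\max\left\{\left\lceil\frac hb\right\rceil,
\left\lceil\frac{h'}{d-c}\right\rceil\right\}.$$

The idea is as follows. We write down a free basis of the Macaulayfication,
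which shows that $\reg(R)$ is the first $n\ge 2$ for which $nA$ contains a
certain interval. The integer $h$ can only be a sum of elements of $[0,b]$, so
$nb\ge h$ is necessary, and likewise $n(d-c)\ge h'$. One pass through the
interval shows that these two conditions are sufficient. Apart from basic
properties of local cohomology, the proof of the two theorems quotes nothing.

Section 1 contains the reduction to sumsets. In Section 2 we deduce the
Buchsbaum criteria of \cite{LT}. In Section 3 we prove the two theorems above,
and also one bound for arbitrary $C$ which implies all the upper bounds of
\cite[Theorems 3.4 and 3.9]{LT}. Neither Section 2 nor this bound is needed for
Theorems \ref{exact} and \ref{main}.

The use of the finite Macaulayfication is the method of \cite{LT}, and we
indicate below the other steps that come from there. Descriptions of the
Macaulayfication by numerical semigroups go back to \cite{CN,Br}, and splitting
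a semigroup ring by residue classes is a standard device \cite{HS}. The link
between regularity and sumsets is studied in \cite{HHS,El,GG}. Recently Hoa and
Tien \cite{HT} used Ap\'ery sets to find further bounds and to recover some of
the results of \cite{LT} on Buchsbaumness. We know of no earlier source for
Theorem \ref{exact}, nor of a proof of Theorem \ref{main} other than the
original one.

\section{Finite Macaulayfication}

Let $\mm$ be the maximal graded ideal of $R$, so that
$\reg(R)=\max\{n+i\mid H^i_\mm(R)_n\ne0\}$. Let $P=k[x^d,y^d]$, and let $V$ be
the $d$-th Veronese subring of $k[x,y]$, graded compatibly with $R$. Since $R$
is a two-dimensional domain, it is Buchsbaum if and only if
$\mm H^1_\mm(R)=0$ \cite[Proposition I.2.12]{SV}.

The first proposition restates the criterion of \cite[Section 1]{LT} in terms
of free modules. It holds for every $A$.

\begin{prop}\label{free}
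Let $R\subseteq S\subseteq V$ be a graded ring such that $S/R$ has finite
length. Suppose that $S$ has a finite homogeneous basis over $P$, and let $s$
be the largest degree in this basis. Then
\begin{enumerate}[\indent\rm(1)]
\item $\reg(R)=\min\{n\ge s\mid R_n=S_n\}$.
\item $R$ is Buchsbaum if and only if $R_1S\subseteq R$.
\end{enumerate}
\end{prop}

\begin{proof}
Local cohomology may be computed over $P$. As $S$ is free, its only non-zero
local cohomology module is $H^2_\mm(S)$, with top degree $s-2$. The long exact
sequence of $0\to R\to S\to S/R\to0$ gives $H^1_\mm(R)\cong S/R$ and
$H^2_\mm(R)\cong H^2_\mm(S)$. This proves (2), and shows that $\reg(R)$ is the
least $n\ge s$ such that $R_j=S_j$ for all $j\ge n$. For $n\ge s$ we have
$S_{n+1}=P_1S_n$, so $R_n=S_n$ implies $R_{n+1}=S_{n+1}$. This proves (1).
\end{proof}

For the rest of the paper we assume $(*)$ and put
$$a'=d-e,\qquad b'=d-c.$$
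The last line of $(*)$ then reads $2a-1\le b$, $2a'-1\le b'$. Exchanging $x$
and $y$ replaces $A$ by $d-A$, which is again of the form $(*)$, with $(a,b)$
and $(a',b')$ interchanged. We refer to this as \emph{symmetry}.

If an interval $W$ has more elements than each gap of a finite set $X$, then
consecutive translates $W+\xi$, $\xi\in X$, overlap or are adjacent. Hence
\begin{equation}\label{fill}
W+X=W+[\min X,\max X].
\end{equation}
This is all we need to produce intervals in $nA$. Part (1) of the next lemma
also appears in \cite[Lemmas 3.1 and 3.2]{LT}.

\begin{lem}\label{blocks}
Let $p\ge1$ and $q\ge0$.
\begin{enumerate}[\indent\rm(1)]
\item $[a,pb]\subseteq pA$ and $[pc,pd-a']\subseteq pA$.
\item If $b\ge b'$, then $[qc+a,\,qd+pb]\subseteq(p+q)A$.
\end{enumerate}
\end{lem}

\begin{proof}
The interval $[a,b]$ has $b-a+1\ge(b+1)/2\ge a$ elements. Adding
$\{0\}\cup[a,b]$ to it $p-1$ times gives $[a,pb]$ by \eqref{fill}. The other
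half of (1) follows by symmetry. If $b\ge b'$, then $[a,pb]$ has at least
$(b'+1)/2\ge a'$ elements. Adding $[c,e]\cup\{d\}$ to it $q$ times gives
$[qc+a,qd+pb]$, again by \eqref{fill}.
\end{proof}

Now we define the Macaulayfication directly:
$$S=P+\big(V\cap x^ay^{a'}k[x,y]\big).$$
Being the sum of a subring and an ideal of $V$, it is a ring, and it contains
the generators of $R$. For $n\ge1$, the exponents of $x$ in the monomials of
$S_n$ form the set $\{0,nd\}\cup[a,nd-a']$.

\begin{thm}\label{criterion}
The ring $S$ satisfies the hypotheses of Proposition \ref{free} with $s\le2$,
and
$$\reg(R)=\min\{n\ge2\mid [a,nd-a']\subseteq nA\}.$$
\end{thm}

\begin{proof}
Sort the monomials of $S$ by the residue $j$ of the exponent of $x$ modulo $d$.
Those with $j=0$ span $P$. Those with a given $j\ne0$ span $Pu_j$, where
$u_j=x^\alpha y^\beta$ is determined by
$$\alpha\in[a,a+d-1],\qquad \beta\in[a',a'+d-1],\qquad
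\alpha\equiv-\beta\equiv j \pmod d.$$
Thus $1,u_1,\dots,u_{d-1}$ is a basis of $S$ over $P$. Since $a+a'<d$, we have
$\alpha+\beta<3d$, so $s\in\{1,2\}$.

For large $n$, Lemma \ref{blocks}(1) gives $\alpha\in[a,nb]\subseteq nA$. Hence
a power of $y^d$ multiplies $u_j$ into $R$. By symmetry, so does a power of
$x^d$. Therefore $S/R$ has finite length. Finally, $R_1\ne S_1$ because
$b+1\notin A$, so the formula follows from Proposition \ref{free}(1).
\end{proof}

\section{Buchsbaumness}

Write $A=\bigcup_{i=0}^r[a_{2i},a_{2i+1}]$ as the union of its maximal
intervals, in increasing order. Define $\sigma,\tau$ by $b=a_{2\sigma+1}$ and
$c=a_{2\tau}$. Thus $(\sigma,\tau)=(1,r)$ in Type A and
$(\sigma,\tau)=(1,r-1)$ in Type B. Order $I=[0,r]^2$ componentwise. A
\emph{symmetric ideal} is a subset of $I$ which is closed downwards and stable
under $(i,j)\mapsto(j,i)$.

The following theorem contains \cite[Theorems 2.3, 2.4 and 2.7]{LT}. The
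translation into inequalities in the last paragraph of the proof is that of
\cite[Lemma 2.1]{LT}, and for smooth curves it goes back to \cite{Tr}.

\begin{thm}\label{Bm}
The following are equivalent.
\begin{enumerate}[\indent\rm(1)]
\item $R$ is Buchsbaum.
\item Every symmetric ideal $J$ with $(\sigma,\sigma)\in J$ and
$(\tau,\tau)\notin J$ satisfies
$$\max_{(i,j)\in J}(a_{2i+1}+a_{2j+1})+1\ \ge\
\min_{(i,j)\in I\setminus J}(a_{2i}+a_{2j}).$$
\item $\reg(R)=2$.
\end{enumerate}
\end{thm}

\begin{proof}
If (3) holds, then $R_n=S_n$ for all $n\ge2$. Hence $R_1S\subseteq R$, which is
(1). Conversely, $R_1S\subseteq R$ gives $A+[a,e]\subseteq2A$. The interval
$[a,e]$ has more elements than each gap of $A$, because $a-1\le b-a$ and
$a'-1\le e-c$. So $A+[a,e]=[a,2d-a']$ by \eqref{fill}, and (3) follows from
Theorem \ref{criterion}.

By Theorem \ref{criterion} and Lemma \ref{blocks}(1), condition (3) fails if
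and only if some $\nu$ with $2b<\nu<2c$ is missing from $2A$. Now $2A$ is the
union of the intervals $[a_{2i}+a_{2j},a_{2i+1}+a_{2j+1}]$, $(i,j)\in I$. Given
such a $\nu$, the pairs whose interval lies to the left of $\nu$ form a
symmetric ideal violating (2). Given $J$ violating (2), any integer strictly
between the maximum and the minimum in (2) is such a $\nu$.
\end{proof}

\section{Regularity estimates}

Let $c_0$ be the smallest element of $A$ greater than $b$, and let
$$h=\text{the largest integer below $a+c_0$ which is not in $A$}.$$
Then $h\ge c_0-1>b$. Let $h'$ be the same invariant of $d-A$. For
$C=\emptyset$ these are the numbers of the introduction. Let $\ell$ be the
largest length of a gap of $A$ between $b$ and $c$, and put
$$\e=\min\{b,b'\},\qquad \mu=\min\{b-a,\,e-c\}.$$

The lower bound comes from the argument used for a special case in
\cite[Remark 3.5]{LT}.

\begin{lem}\label{lower}
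$\reg(R)\ge\max\{\lceil h/b\rceil,\lceil h'/b'\rceil\}$.
\end{lem}

\begin{proof}
Let $n=\reg(R)\ge2$. Since $a\le h\le d+e\le nd-a'$, Theorem \ref{criterion}
shows that $h$ is a sum of $n$ elements of $A$. As $h\notin A$, at least two
summands are non-zero, and non-zero summands are at least $a$. So every summand
is at most $h-a<c_0$, hence at most $b$. Thus $h\le nb$, and $h'\le nb'$ by
symmetry.
\end{proof}

For arbitrary $C$ we have the following upper bound. The covering of $[nb,nc]$
by translates of $[b,c]$ in its proof is taken from \cite{LT}.

\begin{thm}\label{general}
$\reg(R)\le\left\lceil\dfrac{\ell-\mu}{\e}\right\rceil+2$.
\end{thm}

\begin{proof}
By symmetry let $b\ge b'=\e$. Put $m=\lceil(\ell-\mu)/\e\rceil+1$ and $n=m+1$.
Since $\mu\le\e$ and $\ell\geq1$, we have $m\ge1$. By Lemma \ref{blocks}, $mA$
contains the intervals
$$W_q=[qc+a,\,qd+(m-q)b]\quad(0\le q<m),\qquad W_m=[mc,\,md-a'].$$
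Each $W_q$ contains $w_q=(m-q)b+qc$ and has more than $(m-1)\e+\mu\ge\ell$
elements. Applying \eqref{fill} to $X=A\cap[b,c]$, we get
$[w_q+b,w_q+c]\subseteq nA$. These intervals cover $[nb,nc]$. With Lemma
\ref{blocks}(1) this gives $[a,nd-a']\subseteq nA$, and Theorem
\ref{criterion} applies.
\end{proof}

\begin{rem}
With $\delta=\e-\mu$, the bound reads
$\reg(R)\le\lfloor(\ell+\delta-1)/\e\rfloor+2$. All upper bounds of
\cite[Theorems 3.4 and 3.9]{LT} are consequences.
\begin{itemize}
\item We have $\delta\le\e$, so $\reg(R)\le\lfloor(\ell-1)/\e\rfloor+3$. This
gives 3.4(1) and extends it to Type B.
\item We have $\delta\le\max\{a,a'\}$. This sharpens 3.9(1), where $a+a'$
stands in place of $\delta$.
\item If $b-a\ge b'$, then $\delta=a'$. If $e-c\ge b$, then $\delta=a$. This
gives 3.4(2), 3.9(2) and 3.9(3).
\end{itemize}
The lower bounds 3.4(3) and 3.9(4) follow from Lemma \ref{lower} and symmetry,
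because $\lceil h/b\rceil\ge\lfloor(c_0-2)/b\rfloor+1$. For $a=a'=0$ we have
$\delta=0$ and recover the bound of \cite[Theorem 2.7]{HHS}.
\end{rem}

From now on let $C=\emptyset$. Then $c_0=c$ and $\ell=c-b-1$, so that
\begin{equation}\label{h}
b+\ell\le h\le a+b+\ell,\qquad b'+\ell\le h'\le a'+b'+\ell.
\end{equation}
In this case the lower bound is always attained.

\begin{thm}\label{exact}
If $C=\emptyset$, then $\reg(R)=\max\{\lceil h/b\rceil,\lceil h'/b'\rceil\}$.
\end{thm}

\begin{proof}
Let $n$ be the right-hand side. By \eqref{h}, $n\ge2$ and $(n-1)b'\ge\ell$. By
symmetry we may assume $b\ge b'$. In view of Lemma \ref{lower} and Theorem
\ref{criterion}, it suffices to show that every $\nu\in[a,nd-a']$ lies in $nA$.

Take the least $q\in[0,n]$ with $\nu\le qd+(n-q)b$. If $q=0$, we are done by
Lemma \ref{blocks}(1). Otherwise write $\nu=qc+j$. The minimality of $q$ gives
$\nu\ge(q-1)d+(n-q+1)b+1$, that is,
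$$j\ \ge\ (n-1)b'-\ell+(n-q)(b-b')\ \ge\ (n-q)(b-b')\ \ge\ 0.$$
Hence Lemma \ref{blocks}(1) settles the case $q=n$, and Lemma \ref{blocks}(2)
settles the case $q<n$, $j\ge a$. So let $q<n$ and $j<a$.

If $q=1$, then $h\le nb<\nu<a+c$. By the definition of $h$ we get
$\nu\in A\subseteq nA$.

If $q\ge2$, then $b-b'\le j<a$ implies
$$j\le a-1\le b-a<b'\le qb'-a'.$$
Thus $\nu\in[qc,qd-a']\subseteq qA\subseteq nA$ by Lemma \ref{blocks}(1).
\end{proof}

The theorems of Lam and Trung can now be read off.

\begin{thm}\label{main}
Let $C=\emptyset$ and $n_0=\lfloor(c-b-2)/\e\rfloor+2$. Then
$n_0\le\reg(R)\le n_0+1$. Moreover, $\reg(R)=n_0$ if $e=d$, and also under each
of the conditions
\begin{enumerate}[\indent\rm(i)]
\item $a-1\le e-c$ and $d-e-1\le b-a$,
\item $b-a\ge d-c$,
\item $e-c\ge b$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $n_0=\lceil\ell/\e\rceil+1$. As $a\le b$ and $a'\le b'$, the two bounds
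follow from Theorem \ref{exact} and \eqref{h}.

If $a-1\le e-c$, then $[c,a+c-1]\subseteq A$, so $h=b+\ell\le n_0b$. By
symmetry, $a'-1\le b-a$ implies $h'\le n_0b'$. This settles (i). Under (ii) we
have $a'\le b'\le b-a$, so again $h'\le n_0b'$, while
$$n_0b\ge b+(n_0-1)(b'+a)\ge b+\ell+a\ge h.$$
Condition (iii) is symmetric to (ii). Finally, if $e=d$ and (ii) fails, then
$a-1\le b-a<d-c=e-c$, so (i) holds.
\end{proof}

By Theorems \ref{Bm} and \ref{exact}, a ring with $C=\emptyset$ is Buchsbaum
exactly when $h\le2b$ and $h'\le2b'$. These two conditions replace the lists of
inequalities in \cite[Corollaries 2.5 and 2.8]{LT}.

\begin{ex}
The set $A=\{0,3,4,5,9,10,12\}$ is used in \cite{LT} to show that the value
$n_0+1$ occurs. Here $b=5$, $b'=3$ and $n_0=2$. We find $h=11$ and $h'=6$, so
Theorem \ref{exact} gives
$\reg(R)=\max\{\lceil11/5\rceil,\lceil6/3\rceil\}=3$.
\end{ex}

\end{document}
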